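# The Complexity of Steering Mean-Based Learners: All or Nothing at Short Horizons, PSPACE-Complete in the Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an optimizer that plans against a known mean-based learner in a repeated general-sum game, with rewards in $[0,1]$. Su and Vlatakis-Gkaragkounis proved that it is NP-hard to come within $cT$ of the best pure sequence, even with mixed actions, for a small constant $c>0$. We prove this for every $c<1$. When a pure sequence earns $(1-o(1))T$, it is still NP-hard to find a mixed one earning more than $n^{-1+\delta}T$, where $n$ is the number of optimizer actions.

Longer horizons are harder. Against every mean-based learner, with no condition on its rate, it is PSPACE-hard to decide whether the optimal long-run average reward is at least $1-\varepsilon$ or at most $\varepsilon$. Conversely, the control value of Deng, Schneider, and Sivan, whose computability they left open, can be approximated in polynomial space under their controllability assumption. Approximating it is therefore PSPACE-complete. We also refute their conjecture that optimal controls are short.

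## 1 Introduction

A mean-based learner favors the actions that have performed best so far. An *optimizer* who knows this can choose actions for their effect on later responses, and can thereby beat the Stackelberg commitment value [BMSW18, DSS19]. Finding the best sequence is NP-hard up to a small loss per round [ADR25, SV26]. These results leave room for an efficient optimizer that always collects, say, half of the optimum.

> *Can an efficient optimizer secure any fixed share of the available reward?*

They also concern horizons polynomial in the size of the game. If the game is fixed and the horizon grows, planning becomes a control problem, and Deng, Schneider, and Sivan [DSS19] ask whether that problem can be solved at all.

> *What is the complexity of steering a learner in the long run?*

We show that no fixed share can be secured unless $\mathsf P=\mathsf{NP}$, and that approximating the control problem is PSPACE-complete.

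### 1.1 Our contributions

**Polynomial horizons: all or nothing.** Theorem 1 raises the gap in the main theorem of [SV26] from a small multiple of $T$ to $(1-o(1))T$, the largest possible. It covers the same learners and game sizes, allows mixed outputs, and keeps the pure benchmark. It also gives a multiplicative gap that is nearly linear in $n$.

**Long horizons: hard at every rate.** Theorem 2 drops the polynomial rate assumption on the learner and proves PSPACE-hardness with gap $1-\varepsilon$ versus $\varepsilon$. It covers anytime learners. Unless $\mathsf P=\mathsf{PSPACE}$, it thus rules out efficient approximation of the infinite-horizon value in open direction (C) of [SV26].

**A matching upper bound.** Theorem 3 approximates the control value of [DSS19] in polynomial space and identifies it with the limiting value against Hedge. Exponentially many control steps always suffice, and Corollary 2 shows that they can be necessary.

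**Technical challenges: coins, integrality, and chattering.** The PSPACE reduction simulates an interactive proof, but the game has no coins. We use the binary digits of a ratio of action counts, and an optimizer that collects much reward must sweep this ratio through many values. Mixed play could also store fractional transcripts. We detect even one fractional bit by testing subset sums for integrality. For the upper bound, the obstacle is that a control may switch arbitrarily often near ties. We close these oscillations into loops and keep only a few rescaled loops.

### 1.2 Related work

| Work | Learner | Horizon | Result |
|---|---|---|---|
| [ABCD26] | Empirical best response | Polynomial | NP-hard: any constant factor, or additive $T^\alpha$ with $\alpha<1$ |
| [Ove26] | Replicator, rank-one games | Polynomial | NP-hard: constant additive error |
| [ADR25] | Hedge | Polynomial | NP-hard: $cT$, small $c$, pure output |
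| [SV26] | Mean-based, polynomial rate | Polynomial | NP-hard: $cT$, small $c$, mixed output |
| **Theorem 1** | Mean-based, polynomial rate | Polynomial | NP-hard: $(1-o(1))T$, mixed output |
| **Theorem 2** | Mean-based, **any rate** | Long run | **PSPACE-hard**: $1-\varepsilon$ versus $\varepsilon$ |
| **Theorem 3** | Hedge, controllable games | Long run | **In PSPACE** |

Our games use the activation, harvesting, and alarm design of [SV26], and alarm actions already appear in [ADR25]. Our change is to make activation almost free, so that arbitrary homogeneous linear conditions can be imposed. Obtaining PSPACE-hardness from games against a random opponent goes back to [Pap85] and, for approximation, to [CFLS97]. Our integrality test uses the distinguishers of [NN93, Tho18].

The upper bound builds on two observations of [DSS19]: controls can be rescaled, and consecutive steps in one region can be merged. Arunachaleswaran, Collina, and Schneider [ACS24] bound the structure of exact optima in a special class of games and ask about general games. Our bound concerns approximate optima.

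**Organization.** Section 2 gives the model and the tool shared by both reductions. Sections 3 and 4 present the hardness results, Section 5 the upper bound, and Section 6 their limits. Deferred proofs follow the references.

## 2 Preliminaries

### 2.1 Repeated-game model and benchmarks

The optimizer and the learner have payoff matrices $A\in[0,1]^{n\times m}$ and $B\in[-1,1]^{n\times m}$, with rational entries encoded in binary. In round $t=0,\dots,T-1$ they play distributions $x_t$ and $y_t$, and the optimizer earns $x_t^{\mathsf T}Ay_t$. The learner's *scores* are $S_t=\sum_{s<t}B^{\mathsf T}x_s$. Against a fixed deterministic learner, $R^\star_{\rm pure}(T)\le R^\star_{\rm mix}(T)$ denote the suprema of the total reward over pure and mixed trajectories.

A game is *controllable* if nonnegative combinations of the rows of $B$ generate $\mathbb R^m$. This is the assumption under which [DSS19] pose their control problem.

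### 2.2 Learner models

An action $b$ *trails by* $\max_{b'}S_t(b')-S_t(b)$ in round $t$. A learner is *$\gamma_T$-mean-based* [BMSW18] if $y_t(b)\le\gamma_T$ whenever $b$ trails by more than $\gamma_TT$. It is *mean-based* if this holds with $\gamma_T\to0$. A horizon-independent learner is *anytime mean-based* if $y_t(b)\le\gamma_t$ whenever $b$ trails by more than $\gamma_tt$, where $\gamma_t\to0$. Hedge plays $y_t(b)\propto e^{\eta_TS_t(b)}$.

**Definition 1.** Given $x$ and $T$, a response sequence $y$ is *$\gamma$-admissible* if $y_t(b)\le\gamma$ whenever $t\ge\gamma T$ and $b$ trails by more than $\gamma T$. Let $R^-_\gamma(x,T)$ and $R^+_\gamma(x,T)$ be the least and greatest total reward of $x$ over all such sequences.

A $\gamma_T$-mean-based learner responds $\gamma$-admissibly once $\gamma_T\le\gamma$. An anytime mean-based learner does so for each fixed $\gamma>0$ and all large $T$.

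### 2.3 Gate systems

A *gate system* consists of a finite set $H$ of *moves*, a nonempty subset $H_+$ of *paying* moves, and, for each $h\in H_+$, a finite set $F_h$ of rational linear forms on $\mathbb R^H$.

A *path* is a coordinatewise nondecreasing map $X:[0,\infty)\to\mathbb R^H$ with $X(0)=0$ that is $1$-Lipschitz in $\ell_1$. It has *unit speed* if $\|X(s)\|_1=s$. At horizon $T$, a paying move $h$ is *$w$-open* at time $s$ if $f(X(s))\le wT$ for all $f\in F_h$. Define

$$
\operatorname{gain}_w(X,T)=\sum_{h\in H_+}\int_0^T\mathbf 1\{h\text{ is $w$-open at }s\}\,dX_h(s),
\qquad
\operatorname{val}_w=\sup_X\operatorname{gain}_w(X,1).
$$

Rescaling gives $\operatorname{gain}_w(X,T)\le T\operatorname{val}_w$.

**Lemma 1 (From gates to games).** *Take a gate system whose coefficients have absolute value at most $C\ge1$, and rationals $\varepsilon,w\in(0,1]$. In polynomial time one can construct a controllable game with*
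$$m=\sum_{h\in H_+}(1+|F_h|),\qquad n=|H|+|H_+|+2m,$$
*and a rational $\gamma>0$ with $1/\gamma=\operatorname{poly}(|H|,m,C,1/\varepsilon,1/w)$, such that:*

1. *For each unit-speed path $X$, a single infinite pure sequence $\pi$ satisfies $R^-_\gamma(\pi,T)\ge\operatorname{gain}_0(X,T)-\varepsilon T$ for all $T\ge1/\gamma$.*
2. *Every mixed trajectory $x$ satisfies $R^+_\gamma(x,T)\le(\operatorname{val}_w+\varepsilon)T$ for all $T\ge1/\gamma$.*

Each paying move receives one rewarding learner action and one alarm per form. An activation action raises all their scores together. The forms enter the scores with a very small weight, so a short activation brings any chosen group to the top, and the forms decide which member of the group leads. Appendix A gives the proof.

## 3 Polynomial horizons: almost all reward is out of reach

### 3.1 Main result

> **Theorem 1.** *Fix $\beta,\zeta>0$ and $\delta\in(0,1)$. There is a polynomial-time computable family of games and horizons, with $m\le n\le T^\beta$ and $n=T^{\Omega(1)}$, with the following property. For every $\gamma_T$-mean-based learner with $\gamma_T=O(T^{-\zeta})$, it is NP-hard to distinguish*
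> $$\text{YES: } R^\star_{\rm pure}(T)\ge(1-6/n)T,\qquad \text{NO: } R^\star_{\rm mix}(T)\le n^{-1+\delta}T.$$
> *Unless $\mathsf P=\mathsf{NP}$, no polynomial-time optimizer that outputs a rational mixed trajectory earns more than $n^{-1+\delta}T$ on all sufficiently large YES instances.*

As in [SV26], running time is polynomial in $T$ and the encoding length of the game. In particular, the conclusion of their Theorem 1 holds for every $c<1$.

### 3.2 Source problem: Independent Set with a polynomial gap

Write $\operatorname{IS}(G)$ for the independence number of $G$.

**Fact 1** (Håstad [Hås99], derandomized by Zuckerman [Zuc07]). *For every $\delta>0$, given a graph $G$ on $N$ vertices and an integer $K\le N$, it is NP-hard to distinguish $\operatorname{IS}(G)\ge K$ from $\operatorname{IS}(G)\le KN^{-1+\delta}$.*

### 3.3 The gates: one budget per neighborhood

The moves are the vertices of $G$, and all of them pay. Vertex $v$ has the single form

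$$
f_v(X)=X_v+\sum_{u\sim v}X_u-\frac1K\sum_uX_u .
$$

Thus $v$ pays while its closed neighborhood holds at most a $1/K$ share of the play.

### 3.4 Completeness and soundness

**Proposition 1.** *If $\operatorname{IS}(G)\ge K$, some unit-speed path has $\operatorname{gain}_0(X,T)=T$ for all $T$. For every graph, $\operatorname{val}_w\le(1/K+w)\operatorname{IS}(G)$.*

*Proof.* For the first claim, play the vertices of an independent set of size $K$ at rate $1/K$ each. Their forms vanish at all times.

For the second, fix a path and take horizon $1$. Let $t_v\in[0,1]$ be the last time at which $v$ is $w$-open. The gain from $v$ is at most $X_v(t_v)$. Repeatedly select a remaining vertex $v$ with the largest $t_v$, and delete it together with its remaining neighbors. The vertices deleted in this step have total gain at most

$$X_v(t_v)+\sum_{u\sim v}X_u(t_v)\le 1/K+w.$$

The selected vertices are independent, so there are at most $\operatorname{IS}(G)$ steps. ∎

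### 3.5 Horizon choice and hardness transfer

*Proof of Theorem 1.* Use Fact 1 with $\delta/2$. Apply Lemma 1 with $C=1$ and $\varepsilon=w=1/N$, which gives $m=2N$, $n=6N$, and $1/\gamma=\operatorname{poly}(N)$. Set $T=N^a$ for a large integer $a=a(\beta,\zeta)$. For all large $N$ we then have $T\ge1/\gamma$, $\gamma_T\le\gamma$, and $n\le T^\beta$. The finitely many smaller sizes can be handled separately.

If $\operatorname{IS}(G)\ge K$, some pure sequence has $R^-_\gamma\ge(1-1/N)T$. In the other case, every mixed trajectory has

$$R^+_\gamma\le(2N^{-1+\delta/2}+1/N)T\le n^{-1+\delta}T.$$

This proves the first claim. For the second, run the supposed optimizer and compute $R^+_\gamma$ of its output, using one linear program per round. The result exceeds $n^{-1+\delta}T$ exactly on YES instances. ∎

**Remark 1 (The exponent).** Unless $\mathsf P=\mathsf{NP}$, no reduction that bounds $R^-_\gamma$ and $R^+_\gamma$ in this way can push the NO value below $T/(32n)$.

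To see this, suppose $T\ge8n$ and a pure sequence has $R^-_\gamma\ge T/2$. Let the learner play a score leader in each round. At most $T/4$ rounds use an action previously played fewer than $T/(8n)$ times. Some other round therefore pays at least $1/4$. The historical average in that round earns at least $1/(32n)$ against a best response. So the Stackelberg value is at least $1/(32n)$. That value is computable by linear programming [CS06], and repeating the Stackelberg strategy achieves it per round in $R^+_\gamma$.

## 4 Long horizons: PSPACE-hard at every rate

### 4.1 Main result

> **Theorem 2.** *Fix $\varepsilon\in(0,1/2)$ and a language in $\mathsf{PSPACE}$. There is a polynomial-time map from inputs to a controllable game and a rational $\gamma>0$ such that:*
> - *For inputs in the language, a single infinite pure sequence $\pi$ has $R^-_\gamma(\pi,T)\ge(1-\varepsilon)T$ for all $T\ge1/\gamma$.*
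> - *For all other inputs, $R^+_\gamma(x,T)\le\varepsilon T$ for every mixed trajectory $x$ and all $T\ge1/\gamma$.*

The game depends on neither the learner nor the horizon. The observation after Definition 1 therefore gives the following.

**Corollary 1.** *Fix any mean-based or anytime mean-based learner. It is PSPACE-hard to distinguish $\liminf_T R^\star_{\rm pure}(T)/T\ge1-\varepsilon$ from $\limsup_T R^\star_{\rm mix}(T)/T\le\varepsilon$. For an anytime learner, the same gap is PSPACE-hard for*

$$V_\infty=\sup_x\liminf_{T\to\infty}\frac1T\sum_{t<T}x_t^{\mathsf T}Ay_t .$$

### 4.2 Source problem: interactive proofs

We use $\mathsf{IP}=\mathsf{PSPACE}$ with public coins and perfect completeness. Dummy bits make the two parties alternate.

**Fact 2** ([LFKN92, Sha92]). *Fix a language in $\mathsf{PSPACE}$ and a constant $s>0$. From an input one can compute in polynomial time a Boolean circuit $\mathcal V$ whose value*

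$$\max_{q_1}\mathbb E_{r_1}\cdots\max_{q_d}\mathbb E_{r_d}\,\mathcal V(q_1,r_1,\dots,q_d,r_d)$$

*is $1$ if the input is in the language and at most $s$ otherwise. Here the $q_j$ are bits and the $r_j$ are independent uniform bits.*

We also need a small family of subset sums. Write $z(W)=\sum_{i\in W}z_i$.

**Fact 3** (Thorup [Tho18]). *There is a polynomial-time computable list $\mathcal W$ of $O(p^2)$ subsets of $[p]$ with the following property. For every abelian group and every nonzero vector $z$ of $p$ group elements, at least $1/8$ of the sets $W\in\mathcal W$ have $z(W)\ne0$.*

The sets are $\{i:ai\bmod2^e\le t\}$, where $2^e$ is the least power of two above $p$, and $0\le a,t<2^e$ with $a$ odd.

### 4.3 The gates: read the coins from a clock

Fix an integer $K\ge60/\varepsilon$, and take $\mathcal V$ from Fact 2 with $s=K^{-4}$. Let $g$ be least with $2^g\ge4K^7d^2$, and put $D=gd$.

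**Variables.** There are $K$ *phase bits*, $d$ *prover bits* $q_j$, $D$ *clock bits* $c_1,\dots,c_D$, and one bit for each internal wire of $\mathcal V$. Let $p$ be the total number of variables. A polynomial-size CNF formula $\Psi$ states that exactly one phase bit is $1$ and that the wires describe an accepting computation of

$$\mathcal V(q_1,c_g,q_2,c_{2g},\dots,q_d,c_{dg}).$$

So every $g$-th clock bit serves as a coin. For $z\in\mathbb R^p$, the *clock value* is $\omega(z)=\sum_{l=1}^D2^{-l}z_{c_l}$.

**Register moves.** Variable $i$ has two nonpaying moves $i^+,i^-$ and a register $Z_i=\sigma_i(X_{i^+}-X_{i^-})$. The speeds are

$$
\sigma_i=\begin{cases}
K^3&\text{for a phase bit},\\
K^2d\,2^{g(j-1)}&\text{for }q_j,\\
\sigma:=K^2p\,2^D&\text{for all other variables}.
\end{cases}
$$

Register $q_j$ is fast enough to follow the first $j-1$ coins, but too slow to follow the $j$-th.

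**Paying moves.** Fix a constant $\nu$ with $(7/8)^\nu\le1/K$. A *test* is a tuple $\tau=(W_1,\dots,W_\nu)\in\mathcal T:=\mathcal W^\nu$. A paying move is a triple $(\phi,\tau,v)$ consisting of a phase $\phi\in[K]$, a test $\tau$, and claimed sums $v\in\{0,\dots,p\}^\nu$. There are polynomially many such moves.

Let $L$ be the total count of paying moves, $L_\phi$ the count of those with phase $\phi$, and $L^\tau$ the count of those with test $\tau$. Put

$$z=Z/L,\qquad \rho_\phi=\frac{KL_\phi}{2L}.$$

The gate of $(\phi,\tau,v)$ has four parts:

- **(G1)** $z\in[0,1]^p$, the literal values in each clause of $\Psi$ sum to at least $1$, and phase bit $\phi$ of $z$ equals $1$. A negated variable has value $1-z_i$.
- **(G2)** $\omega(z)\le\rho_\phi\le\omega(z)+2^{-D}$.
- **(G3)** $z(W_a)=v_a$ for $a=1,\dots,\nu$.
- **(G4)** $L^\tau/L=1/|\mathcal T|$.

Multiplying by $L$, and writing each equality as two inequalities, turns these conditions into linear forms in $X$. Their coefficients have polynomial bit length.

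### 4.4 Completeness: following the prover

**Proposition 2.** *If $\mathcal V$ has value $1$, some unit-speed path has $\operatorname{gain}_0(X,T)\ge(1-15/K)T$ for all $T$.*

The path visits every phase once during each doubling of $L$. Its registers hold the digits of $\rho_\phi$ and the prover's answers to them. The speeds make these updates cheap. The proof is in Appendix B.1.

### 4.5 Soundness: extracting a prover from a path

**Proposition 3.** *There is a polynomial-time computable rational $w\in(0,1]$ such that $\operatorname{val}_w\le53/K$ whenever $\mathcal V$ has value at most $K^{-4}$.*

By (G4), all tests must be used equally often, so (G3) allows little gain while $z$ is fractional. While $z$ is integral, gain requires the clock to reach new values. Because the prover registers are slow, almost all of those values are coin sequences on which one legal prover wins. Appendix B.2 gives the details.

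### 4.6 Hardness transfer

*Proof of Theorem 2.* Apply Lemma 1 with accuracy $1/K$ and the $w$ of Proposition 3. The two cases give average reward at least $1-16/K$ and at most $54/K$, respectively. ∎

## 5 The limit value: polynomial space suffices

We recall the control problem of [DSS19]. A *step* $(u,b)$, with $u\in\mathbb R^n_{\ge0}$ and $b\in[m]$, moves a score vector $P$ to $P+B^{\mathsf T}u$. It has duration $\|u\|_1$ and reward $u^{\mathsf T}Ae_b$. It is *valid* if $b$ is a maximal coordinate at both endpoints.

A *plan* is a finite sequence of consecutive valid steps. The *control value* $U^\star$ is the supremum of the reward over plans of duration one from the origin. By scaling, every plan from the origin earns at most $U^\star$ times its duration.

In a controllable game, choose $\kappa\ge1$ so that every $v\in\mathbb R^m$ equals $B^{\mathsf T}u$ for some $u\ge0$ with $\|u\|_1\le\kappa\|v\|_\infty$. Solving one linear program for each $\pm e_b$ gives such a $\kappa$ of polynomial bit length.

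> **Theorem 3.** *Let the game be controllable and let $\varepsilon\in(0,1)$.*
> 1. *Some plan of duration one from the origin has at most $\big(O(m^2\kappa/\varepsilon)\big)^{m-1}$ steps and reward at least $U^\star-2\varepsilon$.*
> 2. *$U^\star$ can be approximated within $\varepsilon$ in space polynomial in the input length and $\log(1/\varepsilon)$.*
> 3. *Against Hedge with $\eta_T\to0$ and $\eta_TT\to\infty$, both $R^\star_{\rm pure}(T)/T$ and $R^\star_{\rm mix}(T)/T$ converge to $U^\star$.*
>
> *Consequently, for fixed $\varepsilon<1/2$, distinguishing $U^\star\ge1-\varepsilon$ from $U^\star\le\varepsilon$ is PSPACE-complete.*

**Proof idea.** We induct on the number of learner actions. Where the scores are spread out, the lowest action cannot lead for a while, so induction shortens that piece of the plan. Cheap detours to complete ties then cut the plan into short loops. Loops can be rescaled, so Carathéodory's theorem leaves only $m+2$ of them. Appendix C contains the proof.

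Deng, Schneider, and Sivan conjectured that $U^\star$ is the average reward of a plan with at most $m$ steps that either starts at the origin or leads from some point $P$ to $\mu P$ with $\mu\ge1$. This fails even approximately.

**Corollary 2.** *Fix $\varepsilon\in(0,1/2)$. For all large $d$ there is a controllable game of size $\operatorname{poly}(d)$ with $U^\star\ge1-\varepsilon$ in which every plan of either kind with at most $2^d$ steps has average reward at most $\varepsilon$.*

## 6 Discussion

At polynomial horizons a good sequence is its own certificate, and Theorem 1 gives NP-hardness with the largest possible gap. At exponential horizons the action counts can vary on polynomially many time scales, and each scale can carry one round of an interactive proof.

The results have limits. The games of Theorem 2 use payoffs with polynomially many bits, and we do not prove PSPACE-hardness for payoffs from a fixed finite set. Theorem 3 needs controllability, and it does not decide exact comparisons of $U^\star$ with a threshold. For $V_\infty$ we prove only the lower bound. Recursive projected gradient descent is not mean-based and is not covered.

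## Proof roadmap

Appendix A proves Lemma 1, which completes Theorem 1. Appendix B analyzes the clock gates, which completes Theorem 2. Appendices C.1 and C.2 prove parts 1–3 of Theorem 3 without using either reduction. Appendix C.3 reuses the clock analysis for Corollary 2.

## A Omitted proof for Section 2

*Proof of Lemma 1.* Put $k=|H|$ and

$$
\theta=\frac{\varepsilon w}{16C},\qquad \lambda=\frac{\theta^2}{6k^2C},\qquad \gamma=\frac{\lambda w\theta}{16m}.
$$

The optimizer has the moves in $H$ and an activation action $a_h$ for each $h\in H_+$. The learner has a rewarding action $b_h$ for each $h\in H_+$ and an alarm $b_{h,f}$ for each $f\in F_h$. The learner's payoffs are

$$
\begin{array}{c|cc}
 & b_h & b_{h,f}\\ \hline
h' & 0 & \lambda\,(f(e_{h'})-w/2)\\
a_{h'} & \mathbf 1\{h'=h\} & \mathbf 1\{h'=h\}-\lambda w/2
\end{array}
$$

We add $2m$ padding rows with learner payoffs $\pm\gamma e_b$, which make the game controllable. Set $A(h,b_h)=1$ for $h\in H_+$, and set all other entries of $A$ to zero.

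Let $Y_t\in\mathbb R^H$ be the counts of the moves before round $t$. If no padding row is played, then

$$
S_t(b_h)-S_t(b_{h,f})=\lambda\big(wt/2-f(Y_t)\big). \tag{1}
$$

For any trajectory and any $t\le T$,

$$
S_t(b_h)-S_t(b_{h,f})\le\lambda\big(wT/2-f(Y_t)\big)+\gamma T. \tag{2}
$$

**Part 2.** Interpolate the counts $Y_t$ linearly to obtain a path $Y$. Suppose $t\ge\gamma T$ and $y_t(b_h)>\gamma$. Then $b_h$ trails by at most $\gamma T$. By (2), every $f\in F_h$ and $s\in[t,t+1]$ satisfy

$$f(Y(s))\le wT/2+2\gamma T/\lambda+C\le wT,$$

where we used $T\ge1/\gamma\ge16C/w$. So $h$ is $w$-open throughout the round.

These pairs $(t,h)$ contribute at most $\operatorname{gain}_w(Y,T)\le T\operatorname{val}_w$. Pairs with $y_t(b_h)\le\gamma$ contribute at most $\gamma T$, and rounds $t<\gamma T$ contribute at most $2\gamma T$. Finally, $3\gamma\le\varepsilon$.

**Part 1: the schedule.** Let $s_j=(1+\theta)^j/\lambda$ and $\Lambda_j=\lceil2\lambda Cs_j\rceil\le3\lambda Cs_j$. In stage $j=0,1,\dots$, process each $h\in H$ in turn:

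- If $h$ pays, play $a_h$ until its count is $\Lambda_j$ above the previous largest activation count.
- Play $h$ until its count is $\lfloor X_h(s_j)\rfloor$.

Since $\sum_{i\le j}s_i\le2s_j/\theta$, activation through stage $j$ takes at most $k^2\sum_{i\le j}\Lambda_i\le\theta s_j$ rounds. Stage $j$ therefore ends within the first $s_{j+1}$ rounds.

**The learner's response.** Note that $k\le\theta^2s_0$. In any round $t$ of stage $j\ge1$ we have $\lfloor X(s_{j-1})\rfloor\le Y_t\le X(s_j)$ coordinatewise. Hence $t\ge s_{j-1}-k\ge s_j/2$, and

$$\|Y_t-X(s)\|_1\le2\theta s_j\qquad\text{for all }s\in[s_{j-1},s_j].$$

Suppose $h$ is $0$-open for $X$ somewhere in this interval, and $h$ is played in round $t$. Then $f(Y_t)\le2C\theta s_j\le ws_j/8$ for each $f\in F_h$. By (1), $b_h$ leads its own alarms by at least $\lambda ws_j/8$. It leads every other action by at least $\Lambda_j-\lambda Cs_j\ge\lambda ws_j/8$.

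**The reward.** Fix $T\ge1/\gamma$, so that $\theta T>s_0$. Consider the stages with $s_j\ge\theta T$ and $s_{j+1}\le T$. Their intervals $[s_{j-1},s_j]$ cover $[\theta T,T/(1+\theta)^2]$, which omits at most $3\theta T$ of $[0,T]$.

In these stages $t\ge\gamma T$, and the lead above exceeds $\gamma T$. Admissibility gives $y_t(b_h)\ge1-m\gamma\ge1-\theta$. Rounding the counts loses at most $k\le\theta(s_j-s_{j-1})$ plays per stage, hence at most $\theta T$ in total. Thus

$$R^-_\gamma(\pi,T)\ge\operatorname{gain}_0(X,T)-5\theta T\ge\operatorname{gain}_0(X,T)-\varepsilon T.\qquad∎$$

## B Omitted proofs for Section 4

### B.1 Proof of Proposition 2

We first describe the path as a function of $\ell=L>0$. For each $a\in\mathbb Z$, split $[2^a,2^{a+1})$ into $K$ equal half-open parts, and use phase $\phi$ in the $\phi$-th part. In that part $L_\phi<2^{a+1}/K\le2\ell/K$, so $\rho_\phi\in[0,1)$. Also $\rho_\phi$ is nondecreasing there, because $dL_\phi=d\ell$ and $L_\phi\le\ell$.

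Define a satisfying assignment $z(\ell)$ of $\Psi$ as follows. Its phase is the current one, and its clock bits are the first $D$ binary digits of $\rho_\phi$. Its prover bits follow a fixed winning strategy, and its wires are computed correctly.

Spread the paying mass equally over all tests, always claiming the true sums. Use register moves to maintain $Z=\ell z(\ell)$, holding $L$ fixed while a register makes a jump. Then (G1)–(G4) hold whenever $L$ increases.

It remains to bound the time spent on register moves. Suppose variable $i$ is determined by the phase and the first $e$ clock bits. It jumps at most $K2^e$ times in $[2^a,2^{a+1})$. The total variation of $Z_i$ on $(0,\ell]$ is therefore at most

$$\ell+K2^e\sum_{a:\,2^a\le\ell}2^{a+1}\le5K2^e\ell.$$

We may take $e=0$ for phase bits, $e=g(j-1)$ for $q_j$, and $e=D$ for the rest. Dividing by the speeds, each of these three groups uses time at most $5\ell/K$.

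Parametrize the curve by $\ell_1$ arc length. By time $T$ it has gained $L\ge T/(1+15/K)\ge(1-15/K)T$. ∎

### B.2 Proof of Proposition 3

We first make Fact 3 quantitative.

**Lemma 2 (Integrality test).** *Let $\delta\in(0,1)$, $\xi=\delta/(2p\,(p!)^2)$, and $z\in\mathbb R^p$. Suppose $z(W)$ is within $\xi$ of an integer for more than $7/8$ of the sets $W\in\mathcal W$. Then $z$ is within $\delta$ of $\mathbb Z^p$ in $\ell_\infty$.*

*Proof.* Call those sets *passing*. By Fact 3 for the group $\mathbb R$, their indicator vectors span $\mathbb R^p$. Take $p$ independent ones as the rows of a matrix $Q$. Let $z'$ be such that $Qz'$ is a nearest integer vector to $Qz$. Cramer's rule gives $\|z-z'\|_\infty\le p!\,\xi\le\delta$, and the entries of $z'$ have common denominator $|\det Q|\le p!$.

For a passing set $W$, the sum $z'(W)$ is within $(1+p\cdot p!)\xi<1/p!$ of an integer, so it is an integer. Fact 3 for the group $\mathbb R/\mathbb Z$ now gives $z'\in\mathbb Z^p$. ∎

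*Proof of Proposition 3.* Take $\delta=2^{-D}/(4Kp)$, let $\xi$ be as in Lemma 2, and set

$$M=\lceil4p\sigma K^2/\xi\rceil,\qquad w=\frac1{2K|\mathcal T|M}.$$

These numbers have polynomial bit length, and $Kw\le\xi/2\le\delta$.

Fix a path and take horizon $1$. Below, "open" means $w$-open. Call a time *late* if $L\ge1/K$. The gain at all other times is at most $1/K$. At a late time, an open move satisfies each condition in (G1)–(G3) up to error $Kw$.

**Step 1: fractional registers gain little.** Cut $[0,1]$ into $M$ equal windows. We have $|Z_i|,|\dot Z_i|\le\sigma$, so each $z_i=Z_i/L$ is $2\sigma K^2$-Lipschitz on the late times. Each sum $z(W)$ thus varies by at most $\xi/2$ over the late times of one window.

Suppose a window contains a late time $t_0$ at which $z$ is farther than $\delta$ from $\mathbb Z^p$. If a move with test $\tau$ is open at any late time of this window, then (G3) puts all $\nu$ of its sums within $\xi$ of integers at $t_0$. By Lemma 2, this is possible for at most a fraction $(7/8)^\nu\le1/K$ of the tests.

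For each such test, apply (G4) at the first and last late times in the window at which one of its moves is open. Its gain over the late times of the window is at most $\Delta L/|\mathcal T|+2w$, where $\Delta L$ is the increase of $L$ in the window. Summing over tests and over all such windows gives at most $1/K+2w|\mathcal T|M=2/K$.

**Step 2: decoding.** Call a late time *clean* if some move is open and $z$ is within $\delta$ of an integer vector $\hat z$. The clean times form a compact set, and all remaining gain occurs on it.

Since $(p+1)\delta<1$, condition (G1) forces $\hat z$ to be Boolean and to satisfy $\Psi$. It also forces every open move to have the phase $\phi$ encoded in $\hat z$. By (G2),

$$
|\rho_\phi-\omega(\hat z)|\le2^{-D}+2\delta\le2^{1-D}. \tag{3}
$$

If $\hat z_i$ differs at two clean times $t,t'$, then $Z_i$ differs by at least $(1-\delta)/K-\delta\ge1/(2K)$. Therefore

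$$
|t-t'|\ge\frac1{2K\sigma_i}. \tag{4}
$$

Partition the clean times into maximal *runs* of consecutive clean times with the same phase. By (4), there are at most $2K^4+1\le3K^4$ runs.

**Step 3: gain requires new clock values.** Fix a run, with phase $\phi$. A *record* is a time in the run at which $\omega(\hat z)$ exceeds all its earlier values in the run. Let the records be $t_1<\dots<t_R$, with clock values $\omega_1<\dots<\omega_R$. Let $t_l'$ be the last time of the run before $t_{l+1}$, or the last time of the run if $l=R$. These times exist by compactness and (4).

The intervals $[t_l,t_l']$ cover the run, and the clock value at $t_l'$ is at most $\omega_l$. Using (3), $\omega_l\le1$, and $L\le1$, we get

$$
\begin{aligned}
\tfrac K2\big(L_\phi(t_l')-L_\phi(t_l)\big)
&\le(\omega_l+2^{1-D})L(t_l')-(\omega_l-2^{1-D})L(t_l)\\
&\le L(t_l')-L(t_l)+4\cdot2^{-D}.
\end{aligned}
$$

The intervals are disjoint, also across runs, so the increments of $L$ sum to at most $1$. Let $R_{\max}$ be the largest number of records in a run. Adding the earlier losses gives

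$$
\operatorname{gain}_w(X,1)\le\frac3K+\frac2K\big(1+12K^4\,2^{-D}R_{\max}\big). \tag{5}
$$

So far we have not used the value of $\mathcal V$.

**Step 4: records define a prover.** Fix a run. For $j\le d$, call a bit string of length $gj-1$ *ambiguous* if it is a prefix of the clock at two records with different values of $q_j$.

Records with a common prefix are consecutive, because their clock values increase. Distinct ambiguous strings of this length therefore occupy disjoint time intervals. By (4), there are at most $2K^3d\,2^{g(j-1)}$ of them. The fraction of $D$-bit strings with an ambiguous prefix is thus at most

$$\sum_{j=1}^d\frac{2K^3d\,2^{g(j-1)}}{2^{gj-1}}=4K^3d^22^{-g}\le K^{-4}.$$

Now define $q_j$ as a function of the first $gj-1$ clock bits. Use the common value at the records with that prefix if there is one, and $0$ otherwise. With these answers, $\mathcal V$ accepts the clock string of every record that has no ambiguous prefix.

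Once we fix all clock bits other than $c_g,c_{2g},\dots,c_{dg}$, the answer $q_j$ depends only on the first $j-1$ coins. This is a legal prover. Hence at most a fraction $K^{-4}$ of all clock strings are accepted with these answers.

It follows that $R_{\max}\le2K^{-4}2^D$, and (5) gives $\operatorname{gain}_w(X,1)\le53/K$. ∎

## C Omitted proofs for Section 5

### C.1 Shortening a plan

For $J\subseteq[m]$, a *$J$-plan* uses only labels $b\in J$ and requires maximality only among the coordinates in $J$. Valid steps can be subdivided, by convexity. Put

$$\alpha=\frac{\varepsilon}{2m},\qquad N=\lceil8\kappa/\alpha\rceil,\qquad \Gamma=(m+4)(2N+4).$$

**Lemma 3.** *Let $|J|=j$. Every $J$-plan of duration $\ell$ can be replaced by a $J$-plan with the same endpoints, at least the same reward, duration at most $(1+\alpha)^{j-1}\ell$, and at most $\Gamma^{j-1}$ steps.*

*Proof.* For $j=1$, merge all steps into one. Now let $j\ge2$ and $\ell>0$. Discard steps of duration zero, and let $t_{\min}$ be the shortest remaining duration. Parametrize the plan by time. Differences of scores change at rate at most $2$.

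**Cut into pieces.** Set $t_0=0$. Let $\Delta_i$ be the largest minus the smallest score in $J$ at time $t_i$, and set

$$t_{i+1}=\min\{\ell,\ t_i+\max(\Delta_i/4,\,t_{\min})\}.$$

This gives finitely many pieces $[t_i,t_{i+1}]$. If $\Delta_i/4<t_{\min}$, the piece has at most two steps.

Otherwise, let $b^-$ be a lowest action in $J$ at time $t_i$. Along any plan from that point, $b^-$ stays strictly behind the initial leader for all durations below $\Delta_i/2$. The piece is therefore a $(J\setminus\{b^-\})$-plan, and we replace it by induction. The replacement has duration at most $(1+\alpha)^m\Delta_i/4<\Delta_i/2$, so it is still a $J$-plan.

Every piece now has at most $2\Gamma^{j-2}$ steps, and the total duration is at most $(1+\alpha)^{j-2}\ell$.

**Insert ties.** We use a shifting argument, as in [HM85]. Over all pieces but the last, $\sum_i\Delta_i\le4\ell$. Among these indices, some residue class modulo $N$ has $\sum_i\Delta_i\le4\ell/N$. If that class is empty, there are at most $N$ pieces and we are done.

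Otherwise, insert two steps at the start of each piece in the class. The first raises all scores in $J$ to their maximum, reaching a *tie point*. The second returns to the original score vector. Both are valid with the original leader as label, and each can be done in duration at most $\kappa\Delta_i$.

The added duration is at most $8\kappa\ell/N\le\alpha\ell$, so the total is at most $(1+\alpha)^{j-1}\ell$. The reward does not decrease, because $A\ge0$.

**Keep few loops.** The inserted tie points split the plan into a head, a tail, and *loops* that lead from one tie point to the next. Each part has at most $N+1$ pieces and two inserted steps, hence at most $(2N+4)\Gamma^{j-2}$ steps.

A loop may be scaled by any nonnegative factor and started at any tie point. This multiplies all score differences within $J$ by that factor, so the loop stays valid and again ends at a tie point.

Associate with each loop its vector (displacement, duration, reward) in $\mathbb R^{m+2}$. By Carathéodory's theorem for cones, the sum of these vectors is a nonnegative combination of at most $m+2$ of them. Replace all the loops by the corresponding scaled loops. Endpoints, duration, and reward are unchanged. At most $m+4$ parts remain, with at most $\Gamma^{j-1}$ steps in total. ∎

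### C.2 Proof of Theorem 3

**Part 1.** Apply Lemma 3 with $J=[m]$ to a plan of duration one from the origin with reward at least $U^\star-\varepsilon$. The new duration is at most $1+\varepsilon$. Rescaling to duration one gives reward at least $U^\star-2\varepsilon$ with at most $k:=\Gamma^{m-1}$ steps.

**A pure implementation.** Let $T\ge10kn\kappa/\varepsilon$ and $\Lambda=\varepsilon T/(2k\kappa)\ge5n$. Scale the plan of Part 1 to duration $(1-\varepsilon)T$. Before each step $(u,b)$, move the scores by $\Lambda e_b$. After the step, move them by $-\Lambda e_b$. The total duration is at most $T$, and during each original step its label leads by at least $\Lambda$.

Now play a pure action each time its continuous count reaches a new integer, and pad the sequence to length $T$. The discrete counts stay within $1$ of the continuous ones, so each score is within $n$ of its continuous value. Each original step loses at most one play of each action. Writing $a_t$ for the action played and $b_t$ for the leader, we obtain

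$$
\sum_{t:\ b_t\text{ leads by at least }\Lambda/2}A(a_t,b_t)\ \ge\ (1-\varepsilon)(U^\star-2\varepsilon)T-kn\ \ge\ (U^\star-4\varepsilon)T. \tag{6}
$$

**Part 2.** Let $W(T)$ be the maximum, over pure sequences, of the sum of $A(a_t,b_t)$ over the rounds in which some action $b_t$ leads by at least $2$. Each such round is a valid step. Every other round can be cut into finitely many valid steps, which have nonnegative reward. So $W(T)\le U^\star T$.

For $T=\lceil10kn\kappa/\varepsilon\rceil$, inequality (6) gives $W(T)\ge(U^\star-4\varepsilon)T$. This $T$ has polynomial bit length. A nondeterministic machine can guess the sequence one action at a time while storing only the counts and the running sum. By Savitch's theorem and binary search, $W(T)$ is computable in polynomial space. Replacing $\varepsilon$ by $\varepsilon/4$ proves Part 2.

**Part 3.** For fixed $\varepsilon$, the lead in (6) is linear in $T$. Since $\eta_TT\to\infty$, Hedge gives the leader probability $1-o(1)$ in those rounds. Letting $\varepsilon\to0$ shows that $\liminf R^\star_{\rm pure}(T)/T\ge U^\star$.

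For the upper bound, we use the classical Gumbel representation of Hedge. If $G\in\mathbb R^m$ has independent standard Gumbel coordinates, the Hedge distribution at score $S$ is the law of the almost surely unique maximizer of $S+G/\eta_T$.

Fix a mixed trajectory $x$ with reward $R$. For each $G$, form a plan that moves from the origin to $G/\eta_T$ and then follows $x$, subdividing a round whenever the leader changes. This plan earns at most $U^\star(T+\kappa\|G\|_\infty/\eta_T)$.

By Fubini's theorem, its expected reward is at least the reward of $x$ against Hedge evaluated at the linearly interpolated scores. Within a round, each Hedge probability shrinks by at most a factor $e^{2\eta_T}$. Hence

$$e^{-2\eta_T}R\le U^\star\big(T+\kappa\,\mathbb E\|G\|_\infty/\eta_T\big),$$

and so $\limsup R^\star_{\rm mix}(T)/T\le U^\star$.

**PSPACE-completeness.** Membership is Part 2. Hedge with $\eta_T=T^{-1/2}$ is mean-based, so by Part 3 the games of Theorem 2 have $U^\star\ge1-\varepsilon$ or $U^\star\le\varepsilon$ according to the input. ∎

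### C.3 Proof of Corollary 2

Run the construction of Section 4 with $d$ rounds and a circuit that always accepts. Proposition 2, Lemma 1, and Part 3 of Theorem 3 give $U^\star\ge1-\varepsilon$.

A plan of duration one from the origin defines a path through its counts of the moves in $H$. Inequality (2) holds for it with $T=1$. Whenever $b_h$ leads, every $f\in F_h$ is at most $w/2+\gamma/\lambda\le w$. The reward of the plan is therefore at most $\operatorname{gain}_w$ of this path. By (5), it is at most $53/K\le\varepsilon$ provided that at most $2K^{-4}2^D$ clock values occur at clean times.

Along one step, each $z_i=Z_i/L$ is a ratio of affine functions and hence monotone. So one step shows at most $D+1$ clock values. For large $d$ we have $2^d(D+1)\le2K^{-4}2^D$, which settles plans from the origin.

Now take a plan from $P$ to $\mu P$, with total action counts $u\neq0$.

- If $\mu>1$, first play the counts $u/(\mu-1)$, which lead from the origin to $P$. Then repeat the plan at scales $1,\mu,\mu^2,\dots$. The counts in each repetition are a multiple of those in the first. Since $z$ is invariant under scaling, at most $2^d(D+1)$ clock values occur.
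- If $\mu=1$, move to $P$ and repeat the plan unchanged. After normalizing the duration to one, the counts converge uniformly to a ray as the number of repetitions grows. On a ray $z$ is constant, so eventually at most one clock value occurs at clean times.

In both cases, the normalized plans eventually earn at most $\varepsilon$, and their rewards converge to the average reward of the given plan. ∎
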